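\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Pn}{{\mathcal P}^n}
\newcommand{\LE}{\mathrm{G}}
\newcommand{\sa}{\mathrm{a}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\labelenumi}{\rm\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The largest roots of Ehrhart polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

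\begin{abstract}
We prove that, in every dimension, the standard reflexive simplex is the unique lattice polytope with interior lattice points whose Ehrhart polynomial has a root of largest possible norm. This was conjectured by Bey, Henk and Wills, and the norm in question is $(1+o(1))\,n^2/(2\pi)$ in dimension $n$. The proof uses new linear inequalities for the $h^*$-vector, which we derive from Kneser's theorem for field extensions.

For arbitrary lattice polytopes we show that all roots have norm at most $(1+o(1))\,n^2/(3\pi/2+1)$, which is optimal up to a factor less than $1.1$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Pn$ for the family of $n$-dimensional convex polytopes in $\R^n$ with vertices in $\Z^n$. By a theorem of Ehrhart \cite{ehrhart}, each $P\in\Pn$ has a polynomial $\LE(s,P)$ of degree $n$ whose value at a positive integer $k$ is $\#(kP\cap\Z^n)$. In the notation of Bey, Henk and Wills \cite{bhw},
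\begin{equation}\label{eq:ehrhart}
 \LE(s,P)=\sum_{i=0}^n\sa_i(P)\binom{s+n-i}{n}.
\end{equation}
The coefficients $\sa_i=\sa_i(P)$, which form the $h^*$-vector of $P$, are non-negative integers \cite{stanley80} with sum $n!\vol(P)$. We have $\sa_0=1$, and $\sa_n$ is the number of interior lattice points. The largest $i$ with $\sa_i\ne0$ is the degree $\deg P$.

This paper deals with the size of the complex roots of $\LE(s,P)$. Beck et al.~\cite{beck} bounded their norm by $1+(n+1)!$, and Braun \cite{braun} showed that $|s+1/2|\le n(n-1/2)$. Pfeifle \cite{pfeifle} determined the exact region filled by the roots of all polynomials \eqref{eq:ehrhart} with non-negative coefficients. By an example of Braun and Develin \cite{bd}, that region contains points of norm $n^2/\pi+O(1)$. So non-negativity alone cannot give a smaller bound.

The largest known roots of Ehrhart polynomials are only about half as large. They belong to the simplex
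\[
 S_n(1)=\conv\{\mathbf e_1,\dots,\mathbf e_n,-(\mathbf e_1+\dots+\mathbf e_n)\},
\]
which is, up to unimodular equivalence, the only lattice polytope with $\sa_0=\dots=\sa_n=1$ \cite[Theorem 1.2]{bhw}. For $n\ge2$ define $b_n>0$ by
\begin{equation}\label{eq:b}
 \sum_{m=0}^n\arctan\frac{m+1/2}{b_n}=\pi .
\end{equation}
By \cite[Theorem 1.7]{bhw} and its proof, all roots of $\LE(s,S_n(1))$ have real part $-1/2$, those of maximal norm are $\alpha_n=-1/2+\ii b_n$ and its conjugate, and $b_n=n(n+2)/(2\pi)+o(n)$. Bey, Henk and Wills conjectured that no polytope with interior lattice points has a larger root, and they verified this for $n\le3$. K\"olbl \cite{koelbl} proved it for $n\le9$ under the additional assumption that all roots have real part $-1/2$. Our main result is the full conjecture, together with the case of equality.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $P\in\Pn$ have an interior lattice point. Then every root $s$ of $\LE(s,P)$ satisfies
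\[
 |s|\le|\alpha_n|.
\]
Equality holds for some root if and only if $P$ is unimodularly equivalent to $S_n(1)$.
\end{theorem}

K\"olbl observed that Hibi's inequalities $\sa_1\le\sa_i$, $1\le i\le n-1$ \cite{hibi94}, do not suffice for such a result when $n=10$. We use the following extension of them. Let $\widetilde P$ be the polytope $P$, regarded with respect to the affine lattice generated by $P\cap\Z^n$.

\begin{theorem}\label{thm:ineq}
Let $P\in\Pn$ and let $i,j\ge0$ with $i+j<\deg\widetilde P$. Then
\begin{equation}\label{eq:ineq}
 \sa_1+\dots+\sa_i\le\sa_{j+1}+\dots+\sa_{j+i}.
\end{equation}
In particular, if $P$ has an interior lattice point, then \eqref{eq:ineq} holds whenever $i+j\le n-1$.
\end{theorem}

For polytopes with the integer decomposition property this is due to Stanley \cite{stanley91}, and for $P=\widetilde P$ to Hofscheier, Katth\"an and Nill \cite{hkn}, who also obtained the case $i=1$ in general. Both proofs rest on the uniform position principle of Harris \cite{harris}, which may fail if $P\ne\widetilde P$. Addition theorems were brought into Ehrhart theory by Stapledon \cite{stapledon16}. Among his inequalities for polytopes with interior lattice points are the case $i+j=n-1$ of \eqref{eq:ineq} and all cases with $n\le7$.

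Without any assumption on $P$ we obtain two weaker families of inequalities. Put
\[
 H_k=\sa_0+\dots+\sa_k,\qquad T_k=\sa_n+\dots+\sa_{n+1-k},
\]
where empty sums are zero.

\begin{proposition}\label{prop:general}
Let $P\in\Pn$ and $r=n+1-\deg P$. For $i,j\ge0$ with $i+j\le n$ we have
\[
 T_i+T_j\le T_{i+j}\qquad\text{and}\qquad H_{i-r}+H_{j-r}\le H_{i+j-r}.
\]
\end{proposition}

They are strong enough to lower the constant $1/\pi=0.318\ldots$ for all lattice polytopes.

\begin{theorem}\label{thm:all}
Let $\kappa=3\pi/2+1$ and $P\in\Pn$.
\begin{enumerate}
\item The polynomial $\sum_{i=0}^n\sa_i\,t^i$ has no root with $|\arg t|<\kappa/(n+1)$.
\item All roots of $\LE(s,P)$ have norm at most $(1/\kappa+o(1))\,n^2$ as $n\to\infty$, uniformly in $P$.
\end{enumerate}
\end{theorem}

Here $1/\kappa=0.175\ldots$, while $1/(2\pi)=0.159\ldots$. The simplex $S_n(1)$ shows that $\kappa$ cannot be replaced by a number larger than $2\pi$. Whether Theorem \ref{thm:all} holds with $2\pi$ remains open.

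Theorem \ref{thm:ineq} and Proposition \ref{prop:general} are proved in Section \ref{sec:fields}. In Section \ref{sec:sequences} we turn \eqref{eq:ineq} into a positivity criterion for linear forms in the $\sa_i$, and in Section \ref{sec:interior} we use it to prove Theorem \ref{thm:main}. Section \ref{sec:all} contains the proof of Theorem \ref{thm:all}. Throughout, $N=n+1$.

\section{Coefficients and field extensions}\label{sec:fields}

Our tool is the linear Kneser theorem of Hou, Leung and Xiang \cite{hlx}. Let $E/K$ be a finite separable field extension, let $V,W$ be non-zero $K$-subspaces of $E$, and let $VW$ be the span of their products. Then the stabilizer $F=\{\xi\in E:\xi VW\subseteq VW\}$ is a field, and
\begin{equation}\label{eq:kneser}
 \dim_K VW\ge\dim_K V+\dim_K W-\dim_K F.
\end{equation}

We may assume that $0\in\mathcal A=P\cap\Z^n$. Let $K$ be the field of rational functions over $\C$ in indeterminates $c_{i,m}$, $1\le i\le n$, $m\in\mathcal A$, and put
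\[
 f_i=\sum_{m\in\mathcal A}c_{i,m}\,x^m,\qquad E=K[x_1^{\pm1},\dots,x_n^{\pm1}]/(f_1,\dots,f_n).
\]
Let $R=\bigoplus_k R_k$ be the Ehrhart ring over $K$, so that $R_k$ consists of the Laurent polynomials with exponents in $kP$. Let $\omega$ be the ideal given by the interior lattice points of the dilates $kP$. By theorems of Hochster, Danilov and Stanley \cite[Theorem 6.3.5]{bh}, $R$ is a Cohen--Macaulay ring of dimension $N$ with canonical module $\omega$. The Hilbert series of $\omega$ is $\sum_i\sa_it^{N-i}/(1-t)^N$. In particular there is a monomial $y\in\omega_r$, where $r=N-\deg P$.

The space $R_1$ has no base points on the toric variety $\operatorname{Proj}R$, and the complement of the torus has dimension $n-1$. Hence all common zeros of the generic forms $f_1,\dots,f_n$ lie in the torus. It follows that $f_1,\dots,f_n,x^0\in R_1$ is a system of parameters, and so it is a regular sequence on each of the modules $I=R,\ \omega,\ yR$. Thus every graded piece of $I/(f_1,\dots,f_n)I$ embeds into the degree zero part of the localization at $x^0$, which is $E$. Denoting by $I_k'$ the image of $I_k$ in $E$, we obtain
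\begin{equation}\label{eq:dim}
 \dim R_k'=H_k,\qquad\dim\omega_k'=T_k,\qquad\dim(yR)_k'=H_{k-r},
\end{equation}
and $\dim E=n!\vol(P)$. Solving $f_i=0$ for $c_{i,0}$ shows that $E$ is a localization of a domain. Hence $E$ is a field.

Let $\Lambda$ be the lattice generated by $\mathcal A$, and let $A$ be the finite group of all $p\in(\C^*)^n$ with $p^m=1$ for every $m\in\Lambda$. It acts on $E$, and the fixed field $E^A$ is the field which the above construction assigns to $\widetilde P$. The next lemma adapts the incidence argument of Harris \cite{harris}.

\begin{lemma}\label{lem:subfield}
If $\deg\widetilde P\ge1$, then every field $F$ with $K\subsetneq F\subseteq E$ contains $E^A$.
\end{lemma}

\begin{proof}
Let $Z\subset(\overline K^*)^n$ be the set of common zeros of the $f_i$, which we identify with the set of $K$-embeddings of $E$ into $\overline K$. The group $A$ acts freely on $Z$, and $\#Z/\#A=\dim E^A\ge2$.

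Consider the complex variety of all triples $(c,p,q)$, where $p,q\in(\C^*)^n$, $q\notin Ap$, and the system with coefficients $c$ vanishes at $p$ and $q$. The vectors $(p^m)_{m\in\mathcal A}$ and $(q^m)_{m\in\mathcal A}$ are different and have the entry $1$ at $m=0$, so they are linearly independent. Hence this variety is a vector bundle over an open subset of $(\C^*)^{2n}$, and it is irreducible of dimension $n\,\#\mathcal A$. This number is the transcendence degree of $K$. Therefore each pair $(p,q)\in Z^2$ with $q\notin Ap$ defines a generic point, and all these pairs are conjugate under $\operatorname{Gal}(\overline K/K)$.

Fix $p\in Z$ and let $B$ be the set of embeddings which agree with $p$ on $F$. Then $\#B\le\#Z/2$, and $B$ is invariant under the stabilizer of $p$ in the Galois group. If $B\not\subseteq Ap$, then $B$ contains $p$ and all of $Z\setminus Ap$, which are more than $\#Z/2$ points. So $B\subseteq Ap$. Every element of $E^A$ therefore has the same image under all embeddings in $B$, and hence it lies in $F$.
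\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Let $F$ be the stabilizer of $R_i'R_j'$. Since $1\in R_i'R_j'\subseteq R'_{i+j}$, we have $F\subseteq R'_{i+j}$. Suppose that $F\ne K$. Then $E^A\subseteq R'_{i+j}$ by Lemma \ref{lem:subfield}. Averaging over $A$ shows that $E^A$ is spanned by the monomials with exponents in $(i+j)P\cap\Lambda$. By \eqref{eq:dim}, applied to $\widetilde P$, this means $i+j\ge\deg\widetilde P$, a contradiction.

Hence $F=K$, and \eqref{eq:kneser} gives $H_{i+j}\ge H_i+H_j-1$, which is \eqref{eq:ineq}. An interior lattice point of $P$ is also one of $\widetilde P$, and then $\deg\widetilde P=n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
The Jacobian $\Delta=\det(x_j\,\partial f_i/\partial x_j)$ is non-zero in $E$, because $E/K$ is separable. Khovanskii's Euler--Jacobi formula for generic systems \cite{khovanskii} states that $\Tr_{E/K}(\xi/\Delta)=0$ for all $\xi\in\omega_n'$. Now $\Delta$ is a sum of products of $n$ elements of $R_1$, hence a linear combination of $n$-th powers of such elements, and $\Tr_{E/K}(1)\ne0$. So there is a $\tau\in R_1'$ with $\tau^n\notin\omega_n'$.

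Let $I=\omega$ or $I=yR$, and put $V_k=\tau^{-k}I_k'$. Then $V_k\subseteq V_{k+1}$, $V_iV_j\subseteq V_{i+j}$ and $1\notin V_n$. By \eqref{eq:dim} we have to show that $\dim V_{i+j}\ge\dim V_i+\dim V_j$, and we may assume $i\le j$ and $V_i\ne0$.

Let $F$ be the stabilizer of $X=(K+V_i)V_j\subseteq V_{i+j}$. Since $V_j\subseteq X$, we also have $X=(F+V_i)V_j$. A non-zero $\xi\in F\cap V_i$ would give $1=\xi^{-1}\xi\in FV_j\subseteq V_n$. Thus $F\cap V_i=0$, and \eqref{eq:kneser}, applied to $F+V_i$ and $V_j$, gives the assertion.
\end{proof}

The space $\tau^{-i}R_i'$ contains $1$, and its subspace $\tau^{-i}\omega_i'$ does not. So we also recover the known inequalities (cf.~\cite{hibi90,stapledon09})
\begin{equation}\label{eq:hibi}
 \sa_n+\dots+\sa_{n+1-i}\le\sa_1+\dots+\sa_i,\qquad1\le i\le n.
\end{equation}

\section{Admissible sequences}\label{sec:sequences}

For a real sequence $g=(g_0,\dots,g_{M-1})$ let $B_i$ be the sum of its first $i$ terms and $T_i$ the sum of its last $i$ terms. Let $W$ be the sum of all terms.

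\begin{definition}
The sequence $g$ is called admissible if $g_0\ge0$, if $B_i\le T_i$ for all $i$, and if $T_j+T_k\le T_{j+k}$ whenever $j+k\le M-1$.
\end{definition}

\begin{lemma}\label{lem:admissible}
If $P\in\Pn$ has an interior lattice point, then the sequences $(\sa_0-1,\dots,\sa_n-1)$ and $(\sa_n-1,\dots,\sa_1-1)$ are admissible.
\end{lemma}

\begin{proof}
Both first terms are non-negative. The other conditions are not affected by subtracting $1$ from all terms. For $(\sa_n,\dots,\sa_1)$ they are \eqref{eq:hibi} and \eqref{eq:ineq}. For $(\sa_0,\dots,\sa_n)$ we get $B_i\le T_i$ from $\sa_0\le\sa_n$ and $\sa_1+\dots+\sa_{i-1}\le\sa_{n-i+1}+\dots+\sa_{n-1}$. For $k\ge1$, \eqref{eq:ineq} and \eqref{eq:hibi} give $T_{j+k}-T_k\ge\sa_1+\dots+\sa_j\ge T_j$.
\end{proof}

For admissible $g$ put $c_k=T_{M-1}-T_k-T_{M-1-k}$ and $e_k=T_k-B_k$. Then
\begin{equation}\label{eq:decomp}
 g_k=g_0+c_k+e_k,\qquad c_k=c_{M-1-k}\ge0,\qquad e_k=e_{M-k}\ge0,
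\end{equation}
and $c_0=e_0=0$. This is essentially the symmetric decomposition of Betke and McMullen \cite{bm}.

Given real weights $w_0,\dots,w_{M-1}$, we denote their mean by $\overline w$ and set
\[
 v_k=\tfrac12(w_k+w_{M-1-k}),\qquad\mu_k=v_k-v_{k-1},\qquad\nu_k=w_k-w_{k-1}-\mu_k.
\]
Note that $\mu_{M-k}=-\mu_k$ and $\nu_{M-k}=\nu_k$ for $1\le k\le M-1$.

\begin{lemma}\label{lem:positive}
Let $M\ge4$ and $\overline w\ge0$. Suppose that in the range $1\le k\le M/2$
\begin{enumerate}
\item $\mu_k/k$ is strictly decreasing, and $\mu_k>0$ for $k<M/2$,
\item $(M/2-k)\,\mu_k+\frac32(v_k+v_{k-1})+\frac32M\nu_k>0$ whenever $\nu_k<0$.
\end{enumerate}
Then $\sum_kg_kw_k>0$ for every non-constant admissible sequence $g$.
\end{lemma}

\begin{proof}
Put $\sigma_k=kW/M-(B_k+T_k)/2$, so that $\sigma_{M-k}=-\sigma_k$. Since $kW/M-B_k=\sigma_k+e_k/2$, summation by parts gives
\begin{equation}\label{eq:parts}
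 \sum_{k=0}^{M-1}g_kw_k=W\overline w+\sum_{k=1}^{M-1}\sigma_k\mu_k+\frac12\sum_{k=1}^{M-1}e_k\nu_k.
\end{equation}
Let $\mathcal T$ be the set of triples $(i,j,k)$ of positive integers with sum $M$. We claim that
\begin{equation}\label{eq:triangle}
 \sum_{k=1}^{M-1}\sigma_k\mu_k=\frac2{3M}\sum_{\mathcal T}(\sigma_i+\sigma_j+\sigma_k)(\mu_i+\mu_j+\mu_k).
\end{equation}
To see this, regard $\sigma$ and $\mu$ as odd functions on $\Z/M\Z$ vanishing at $0$, and sum the product over all triples with $i+j+k\equiv0$. The mixed terms sum to zero, so the result is $3M\sum_k\sigma_k\mu_k$. Triples with a zero entry contribute nothing, and the others form the sets $\mathcal T$ and $-\mathcal T$, which contribute equally.

Let $(i,j,k)\in\mathcal T$. Then $\mu_i+\mu_j+\mu_k>0$. This is clear if no entry exceeds $M/2$, and for $k>M/2$ it is the inequality $\mu_i+\mu_j>\mu_{i+j}$, which follows from i). Moreover, $T_j+T_k\le T_{M-i}=W-T_i+e_i$. Averaging over the three choices of $i$ gives
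\[
 \sigma_i+\sigma_j+\sigma_k=W-(T_i+T_j+T_k)+\tfrac12(e_i+e_j+e_k)\ge\tfrac16(e_i+e_j+e_k).
\]
Suppose first that all $e_k$ vanish. Then $\sigma\ne0$, since $g$ is not constant. By \eqref{eq:triangle} with $\sigma$ in place of $\mu$, some sum $\sigma_i+\sigma_j+\sigma_k$ is positive, and so \eqref{eq:parts} is positive.

Now let some $e_k$ be positive. The sum of $\mu_i+\mu_j+\mu_k$ over the triples with a fixed last entry $k$ equals $(M-k-1)\mu_k+2(v_k-v_0)$. The mean of its values at $k$ and $M-k$ is
\[
 C_k=(M/2-k)\,\mu_k+v_k+v_{k-1}-2v_0>0.
\]
Since $W\ge\sum_ke_k$ by \eqref{eq:decomp}, we obtain
\begin{equation}\label{eq:bracket}
 \sum_kg_kw_k\ge\sum_{k=1}^{M-1}e_k\Bigl(\overline w+\frac{C_k}{3M}+\frac{\nu_k}2\Bigr).
\end{equation}
It remains to show that the bracket is positive for $k\le M/2$, and we may assume $\nu_k<0$. Let $m=\lfloor(M-1)/2\rfloor$, so that $v_m=\max_k v_k$. As $\mu_i/i$ decreases, Chebyshev's sum inequality yields
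\[
 v_m-\overline w=\frac2M\sum_{i=1}^mi\,\mu_i\le\frac2M\cdot\frac{2m+1}3\sum_{i=1}^m\mu_i\le\frac23(v_m-v_0).
\]
Hence $-2v_0\ge v_m-3\overline w\ge\frac12(v_k+v_{k-1})-3\overline w$. Inserting this into $C_k$ and using ii), we see that the bracket in \eqref{eq:bracket} exceeds $(1-1/M)\overline w\ge0$.
\end{proof}

\section{Polytopes with interior lattice points}\label{sec:interior}

As in \cite{braun}, we exclude a root by writing the value of the Ehrhart polynomial as a sum of vectors in a common half-plane. Until the proof of Theorem \ref{thm:main} let $n\ge4$, and put $b=b_n$ and $\rho=|\alpha_n|=\sqrt{b^2+1/4}$.

\begin{lemma}\label{lem:b}
We have $b\ge0.15\,nN$. In particular $b\ge n-1$, $n/(2b)\le2/3$ and $\rho>3.04$.
\end{lemma}

\begin{proof}
With $\xi=2s+1$, the Ehrhart polynomials of $S_4(1)$ and $S_5(1)$ are multiples of $5\xi^4+190\xi^2+189$ and $3\xi^5+290\xi^3+1627\xi$. So $b_4=3.04\ldots$ and $b_5=4.76\ldots$. Now let $n\ge6$ and $\beta=0.15\,nN$. The concavity of $\arctan$, the bound $\arctan y\ge y/(1+y^2/3)$ and Jensen's inequality give
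\[
 \sum_{m=0}^n\arctan\frac{m+1/2}\beta\ge\int_0^N\frac{x/\beta}{1+x^2/(3\beta^2)}\,dx\ge\frac{3\beta N^2}{6\beta^2+N^2}=\frac{0.45\,nN}{0.135\,n^2+1}>\pi.\qedhere
\]
\end{proof}

We work with the central factorials $Q_d(\zeta)=\prod_{j=1}^d\bigl(\zeta+\frac{d+1}2-j\bigr)$. They satisfy $Q_d(-\zeta)=(-1)^dQ_d(\zeta)$ and
\begin{equation}\label{eq:recursion}
 Q_d(\zeta\pm\tfrac12)=(\zeta\pm\tfrac d2)\,Q_{d-1}(\zeta),\qquad n!\binom{s+n-k}n=Q_n(s+\tfrac N2-k).
\end{equation}
For $x\in\frac12\Z$, $x\ge0$, let
\[
 Q_d^\pm(x,\zeta)=Q_d(\zeta+x)\pm Q_d(\zeta-x),\qquad U(\zeta)=Q_N^-(N/2,\zeta).
\]
By \eqref{eq:recursion},
\begin{equation}\label{eq:telescope}
 N\sum_{k=0}^{M-1}Q_n(\zeta+\tfrac{M-1}2-k)=Q_N^-(M/2,\zeta),
\end{equation}
and in particular $U(s+1/2)=N!\,\LE(s,S_n(1))$. Collecting common factors gives
\begin{equation}\label{eq:factor}
 Q_d^\pm(x,\zeta)=Q_{d'}(\zeta)\Bigl(\prod_{j\in J}(\zeta+j)\pm\prod_{j\in J}(\zeta-j)\Bigr).
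\end{equation}
Here $d'=\max\{d-2x,0\}$, and $J$ is a progression of $d-d'$ positive numbers with difference $1$ and last term $x+(d-1)/2$. The two products have the same norm only on the imaginary axis if $J\ne\emptyset$, so all roots of the bracket lie there. We shall always have $J\subset(0,n+1/2]$. Replacing integers $j$ by $j+1/2$, we see from \eqref{eq:b} that
\begin{equation}\label{eq:compare}
 \sum_{j\in J}\arctan(j/b)\le\pi,\quad\text{with equality only for }J=\{\tfrac12,\dots,n+\tfrac12\}.
\end{equation}

Let $\zeta=|\zeta|\ee^{\ii\phi}$ lie in the open first quadrant, and put $\eps=\pi/2-\phi$. For a polynomial $f$ with positive leading coefficient whose roots lie on the two axes, $\arg f(\zeta)$ denotes the sum of the principal arguments of its linear factors. This is continuous on the quadrant. For real $j$, the number $\arg(\zeta^2-j^2)$ increases with $|j|$ and is at least $2\phi$, whereas $\arg(\zeta^2+j^2)<2\phi$ for $j\ne0$. Hence \eqref{eq:factor} implies
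\begin{equation}\label{eq:upper}
 \arg f(\zeta)-\phi\deg f\le\arg Q_{d'}(\zeta)-d'\phi\qquad\text{for }f=Q_d^\pm(x,\cdot)\ne0.
\end{equation}
The next two lemmas provide lower bounds.

\begin{lemma}\label{lem:minus}
Let $|\zeta|\ge b$, $d\ge1$, $x>0$ and $x+(d-1)/2\le n+1/2$. Then
\[
 \arg Q_d^-(x,\zeta)-(d-1)\phi\ge-\phi-\tfrac34\sin2\eps.
\]
If $|\zeta|\ge\rho$ and $\re\zeta>1/2$, the same bound holds for $\arg U(\zeta-1/2)-n\phi$.
\end{lemma}

\begin{proof}
Up to a constant and possibly a factor $\zeta$, the bracket in \eqref{eq:factor} is $\prod_k(\zeta^2+\beta_k^2)$, where $\sum_{j\in J}\arctan(j/\beta_k)=k\pi$ and $1\le k<\#J/2$. From \eqref{eq:compare} and $\arctan(ky)\le k\arctan y$ we get $\beta_k\le b/k$. Since $\im(\zeta+\beta_1^2/\zeta)\ge0$, we have $\arg(\zeta^2+\beta_1^2)\ge\phi$. For $k\ge2$,
\[
 \arg(\zeta^2+\beta_k^2)-2\phi=\arg\Bigl(1-\frac{\beta_k^2}{|\zeta|^2}\,\ee^{2\ii\eps}\Bigr)\ge-\frac{\sin2\eps}{k^2-1}.
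\]
As $\sum_{k\ge2}1/(k^2-1)=3/4$, the first assertion follows.

For $U(\zeta-1/2)$ the first factor is $\zeta^2-\zeta+\rho^2$. Its argument is again at least $\phi$, because $\im(\zeta+\rho^2/\zeta)\ge0$. For $k\ge2$ the function $t\mapsto\arg((\zeta-t)^2+\beta_k^2)$ increases on $[0,1/2]$, since $|\zeta-t|\ge\beta_k$ there. So does $\arg(\zeta-t)$. Hence the same estimates apply.
\end{proof}

For the sums $Q_d^+$ we write
\[
 \frac{\zeta-j}{\zeta+j}=\ee^{-\ell_j+\ii\vartheta_j}\quad(0<\vartheta_j<\pi),\qquad\ell=\sum_{j\in J}\ell_j,\qquad\psi=\sum_{j\in J}\vartheta_j,
\]
and $\Xi_d(x,\zeta)=\frac12\arg\bigl(Q_d(\zeta+x)Q_d(\zeta-x)\bigr)$.

\begin{lemma}\label{lem:plus}
Let $0\le2x\le d$, and let $p\in\{0,1/2\}$ be the fractional part of $x$.
\begin{enumerate}
\item We have $\arg Q_d^+(x,\zeta)=\Xi_d(x,\zeta)-\gamma$ with $\gamma\ge0$. If $\psi\le\pi$, then $\gamma\le\pi/2$. If $\psi=2\pi-2y$ with $0\le y<\pi/2$, then $\pi-\gamma=\arctan(\tanh(\ell/2)\tan y)$.
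\item $\arg Q_d^+(x,\zeta)\le\arg Q_d^+(p,\zeta)\le\Xi_d(p,\zeta)\le\Xi_d(x,\zeta)$, and $\Xi_d(p,\zeta)\ge d\phi$.
\item If $0<j\le|\zeta|$, then $\vartheta_j\le2\arctan(j/|\zeta|)$ and $\ell_j\ge2\eps\vartheta_j/\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) We have $\arg Q_d^+(x,\zeta)=\Xi_d(x,\zeta)-\psi/2+\arg(1+\ee^{-\ell+\ii\psi})$, with the principal value in the last term. Indeed, the difference of the two sides is a continuous multiple of $2\pi$ which tends to $0$ at infinity. So $\gamma$ is the argument of $\cosh(\ell/2)\cos(\psi/2)+\ii\sinh(\ell/2)\sin(\psi/2)$, continued from $\psi=0$.

ii) The first inequality follows from \eqref{eq:upper}, since $Q_d^+(p,\zeta)=2\zeta^{2p}Q_{d-2p}(\zeta)$ and $Q_{d-2p}/Q_{d-2x}$ is a product of factors $\zeta^2-j^2$. The second is part of i). For the others, note that $2\Xi_d(x,\zeta)$ is the sum of $\arg(\zeta^2-j^2)$ over $j=x-\frac{d-1}2,\dots,x+\frac{d-1}2$. Passing from $x$ to $x+1$ replaces one $j$ by a number of larger absolute value.

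iii) A direct calculation gives
\[
 \cot\vartheta_j=\frac{|\zeta|^2-j^2}{2j\im\zeta},\qquad\sinh\ell_j=\tan\eps\,\sin\vartheta_j.
\]
The first formula shows that $\vartheta_j\le2\arctan(j/|\zeta|)\le\pi/2$. By concavity, the second gives $\ell_j\ge\sin\vartheta_j\cdot\arsinh(\tan\eps)\ge(2\vartheta_j/\pi)\,\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n=3$ see \cite[Theorem 1.10 and Proposition 4.3]{bhw}. For $n=2$ the bound follows from \cite[Theorem 2.2]{beck}, as noted in \cite{bhw}. There equality requires a non-real root, so that $1/\vol(P)=|\alpha_2|^2=2/3$ and $\sa_1=\sa_2=1$.

Let $n\ge4$ and suppose that not all $\sa_k$ are equal to $1$. We assume that $\LE(s,P)=0$ for some $s$ with $|s|\ge\rho$ and derive a contradiction. We have $\sa_k\ge1$ for all $k$, and
\[
 \LE(s,P)=\LE(s,S_n(1))+\sum_{k=1}^n(\sa_k-1)\binom{s+n-k}n.
\]
For real $s$ with $|s|>n-1$, the first term and the binomial coefficients have the sign of $s^n$. So $s$ is not real. We define
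\[
\begin{array}{lllll}
 M=N,&\zeta=s+\frac12,&g=(\sa_0-1,\dots,\sa_n-1),&u=U(\zeta)&\text{if }\re s\ge-\frac12,\\[3pt]
 M=n,&\zeta=-s,&g=(\sa_n-1,\dots,\sa_1-1),&u=U(\zeta-\frac12)&\text{if }\re s<-\frac12.
\end{array}
\]
In both cases $g\ne0$ is admissible by Lemma \ref{lem:admissible}, and \eqref{eq:recursion} gives
\begin{equation}\label{eq:root}
 \frac uN+\sum_{k=0}^{M-1}g_k\,Q_n(\zeta+\tfrac{M-1}2-k)=0.
\end{equation}
After conjugation we may assume $\im\zeta>0$, so that $0\le\eps<\pi/2$. For $M=N$ we have $|\zeta|^2\ge b^2+\re\zeta$, and for $M=n$ we have $|\zeta|\ge\rho$ and $\re\zeta>1/2$.

\medskip
\emph{Case 1: $\eps\le1/6$.} We apply the real linear form
\[
 L(z)=\re\bigl(\ee^{\ii\eps/2}z/\zeta^n\bigr)
\]
to \eqref{eq:root}. First let $\eps>0$. For $d'\le n-1$, Lemma \ref{lem:b} and the inequality $(n-1)(n-2)\le0.07\,nN^2$ give
\begin{equation}\label{eq:real}
 \arg Q_{d'}(\zeta)-d'\phi\le\frac{d'(d'^2-1)}{24\,b^2}\,\sin2\eps\le0.26\,\eps.
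\end{equation}
Let $d=N-2r$ with $r\in\{0,1,2\}$, and let $0<x\le M/2$, where $x=M/2$ if $r=0$. The number $(-1)^r\ee^{\ii\eps/2}Q_d^-(x,\zeta)/\zeta^n$ has the argument
\[
 \arg Q_d^-(x,\zeta)-(d-1)\phi+(2r+\tfrac12)\eps.
\]
By Lemma \ref{lem:minus}, \eqref{eq:upper} and \eqref{eq:real}, this lies in $(-\pi/2,\,4.76\,\eps]$. Hence
\begin{equation}\label{eq:signs}
 L\bigl(Q_N^-(M/2,\zeta)\bigr)\ge0,\qquad L\bigl(Q_{n-1}^-(x,\zeta)\bigr)<0,\qquad L\bigl(Q_{n-3}^-(x,\zeta)\bigr)>0,
\end{equation}
and the first inequality is strict as well. If $\eps=0$, which requires $M=N$, then \eqref{eq:signs} still holds. Indeed, $Q_d^-(x,\zeta)/\zeta^{d-1}$ is then real and non-negative, and by \eqref{eq:compare} it is positive for $d<N$.

Next, $L(u)\ge0$. For $M=N$ this is part of \eqref{eq:signs}. For $M=n$ it follows from Lemma \ref{lem:minus} and
\[
 \arg u-n\phi\le n\bigl(\arg(\zeta-\tfrac12)-\phi\bigr)\le n\arcsin\frac1{2b}\le\frac\pi3.
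\]

We now check the assumptions of Lemma \ref{lem:positive} for $w_k=L\bigl(Q_n(\zeta+\frac{M-1}2-k)\bigr)$. By \eqref{eq:telescope} and \eqref{eq:signs} we have $\overline w\ge0$, and $\overline w>0$ if $M=n$. For $1\le k\le M/2$ let $x=M/2-k$ and $z=Q_{n-1}^+(x,\zeta)$. Then \eqref{eq:recursion} yields
\begin{equation}\label{eq:weights}
 \mu_k=-\frac n2L\bigl(Q_{n-1}^-(x,\zeta)\bigr),\qquad\nu_k=-\frac n2L(z),\qquad v_k+v_{k-1}=L(\zeta z)-\frac{2x}n\mu_k.
\end{equation}
Define $\mu_0$ by the first formula with $x=M/2$. By \eqref{eq:signs}, $\mu_k>0$ for $0\le k<M/2$, and
\[
 \mu_{k+1}-2\mu_k+\mu_{k-1}=-\tfrac12n(n-1)(n-2)\,L\bigl(Q_{n-3}^-(x,\zeta)\bigr)<0
\]
for $1\le k<M/2$. This implies condition i).

For condition ii) suppose that $L(z)>0$. Then $\eps>0$, since otherwise $z/\zeta^n$ is purely imaginary. Let $\chi=\arg z-(n-1)\phi$. The set $J$ belonging to $z$ lies in $(0,n-1]$, so $\psi\le2\pi$ by Lemma \ref{lem:plus} iii) and \eqref{eq:compare}. Hence Lemma \ref{lem:plus}, \eqref{eq:upper} and \eqref{eq:real} show that $-\pi\le\chi\le0.26\,\eps$. Now
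\[
 |\zeta|\,L(z)=\frac{|z|}{|\zeta|^{n-1}}\sin(\chi+\tfrac32\eps),\qquad L(\zeta z)=\frac{|z|}{|\zeta|^{n-1}}\cos(\chi+\tfrac12\eps).
\]
So $\chi>-3\eps/2$ and $L(\zeta z)>0$, and
\[
 \frac{|\zeta|\,L(z)}{L(\zeta z)}=\sin\eps+\cos\eps\tan(\chi+\tfrac12\eps)\le\sin\frac16+\tan\frac{0.76}6<0.3\le\frac{2|\zeta|}{nM}.
\]
By \eqref{eq:weights}, the expression in condition ii) equals
\[
 \Bigl(1-\frac3n\Bigr)x\mu_k+\frac32\Bigl(L(\zeta z)-\frac{nM}2L(z)\Bigr)>0.
\]
Thus $\sum_kg_kw_k>0$ if $g$ is not constant. If $g$ is constant, then $M=n$, and the same conclusion follows from $\overline w>0$. Together with $L(u)\ge0$ this contradicts \eqref{eq:root}.

\medskip
\emph{Case 2: $\eps>1/6$.} Here $\re\zeta>1/4$, so $|\zeta|\ge\rho$ also for $M=N$. Consequently $\re\zeta>3.04\sin(1/6)>1/2$, and $\zeta'=\zeta-1/2$ lies in the open first quadrant. Let $p$ be the fractional part of $(M-1)/2$ and $p'=1/2-p$. By \eqref{eq:decomp} and \eqref{eq:telescope}, the sum over $k$ in \eqref{eq:root} is a non-negative combination of $Q_N^-(M/2,\zeta)$ and the numbers
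\begin{align}
 &Q_n^+(x,\zeta'),\qquad x\in p'+\Z,\quad0\le x\le(M-2)/2,\label{eq:fam1}\\
 &Q_n^+(x,\zeta),\qquad\ x\in p+\Z,\quad\ 0\le x\le(M-3)/2.\label{eq:fam2}
\end{align}
Let $\Phi=\arg Q_n^+(p',\zeta')$. We show that all these numbers have their arguments in $[\Phi-\pi,\Phi]$, and that $\arg u$ lies in the interior of this interval. This contradicts \eqref{eq:root}.

First we claim that $\delta=\Phi-\Xi_n(p,\zeta)$ satisfies
\begin{equation}\label{eq:delta}
 0<\delta\le\arctan\frac n{2b}.
\end{equation}
For $p=1/2$ we have $\delta=\vartheta_{n/2}/2$, and Lemma \ref{lem:plus} iii) applies. For $p=0$ we have $\delta=\arg\zeta'-\arg(\zeta'+n/2)$ by \eqref{eq:recursion}. Since $|\zeta'|^2+\re\zeta'=|\zeta|^2-1/4\ge b^2$,
\[
 \tan\delta=\frac{(n/2)\im\zeta'}{|\zeta'|^2+(n/2)\re\zeta'}\le\frac{n/2}{\sqrt{|\zeta'|^2+\re\zeta'}}\le\frac n{2b}.
\]

Consider $u$ and $Q_N^-(M/2,\zeta)$. Their arguments are less than $\Phi$, because $\arg Q_N^-(M/2,\zeta)\le n\phi<\Phi$ and $\arg U(\zeta')<n\arg\zeta'\le\Phi$. By Lemma \ref{lem:minus} they are at least $n\phi-\pi/2-1/4$. On the other hand, $\arg(\zeta^2-j^2)-2\phi\le\pi j^2/(2b^2)$ for $|j|\le b$, and so
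\[
 \Phi-n\phi\le\delta+\frac{\pi\,n(n^2+2)}{48\,b^2}\le\arctan\frac23+\frac\pi6<\frac\pi2-\frac14.
\]
Hence both arguments exceed $\Phi-\pi$.

For the numbers \eqref{eq:fam1} it suffices, by Lemma \ref{lem:plus} at the point $\zeta'$, to show that $\psi\le2\pi$. If $M=N$, then $|\zeta'|=|s|\ge b$ and $J\subset(0,n-1]$. If $M=n$, then $|\zeta'|\ge b-1/2$ and $J\subset(0,n-3/2]$, so that $j/|\zeta'|\le(j+1/2)/b\le1$ for $j\in J$. In both cases $\psi\le2\pi$ follows from Lemma \ref{lem:plus} iii) and \eqref{eq:compare}.

For the numbers \eqref{eq:fam2}, Lemma \ref{lem:plus} gives
\[
 \Phi-\delta-\gamma\le\arg Q_n^+(x,\zeta)\le\Phi.
\]
So we need $\pi-\gamma\ge\delta$, which is clear if $\psi\le\pi$. Let $\psi=2\pi-2y>\pi$. Here $J\subset[3/2,n-3/2]$, and hence \eqref{eq:b} and Lemma \ref{lem:plus} iii) give
\[
 y\ge\arctan\frac{1/2}b+\arctan\frac{n-1/2}b+\arctan\frac{n+1/2}b\ge2\arctan\frac nb.
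\]
Thus $\tan\delta\le\frac12\tan(y/2)$ by \eqref{eq:delta}. Lemma \ref{lem:plus} iii) also yields $\ell/2\ge(1-y/\pi)/3$. Since $\tanh$ is concave and $\tanh(1/3)>0.32$, we get
\[
 \tanh\frac\ell2\ge0.32\Bigl(1-\frac y\pi\Bigr)\ge\frac14-\frac{y^2}{16}\ge\frac14\Bigl(1-\tan^2\frac y2\Bigr).
\]
The middle inequality holds for all real $y$, because $(0.32/\pi)^2<0.07/4$. Therefore
\[
 \tan(\pi-\gamma)=\tanh\frac\ell2\,\tan y\ge\frac12\tan\frac y2\ge\tan\delta.
\]
This completes Case 2.

\medskip
We have shown that a root with $|s|\ge\rho$ forces $\sa_0=\dots=\sa_n=1$. Then $P$ is unimodularly equivalent to $S_n(1)$, whose largest roots have norm $\rho$.
\end{proof}

\section{Arbitrary lattice polytopes}\label{sec:all}

To average the inequalities of Proposition \ref{prop:general} we need a coupling of three distributions. It comes from the following case of a theorem of Wang and Wang \cite{ww} on monotone densities. Suppose that finitely many distributions with mean zero have non-increasing densities on intervals $[-p_i,q_i]$, and that $\sum_ip_i\ge\max_i(p_i+q_i)$. Then there are random variables with these distributions whose sum is identically zero.

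\begin{lemma}\label{lem:coupling}
There are random variables $X,Y$ with density $\frac12\sin x$ on $(0,\pi)$ such that $Z=X+Y+1$ has density $-\sin x$ on $(\pi,3\pi/2)$.
\end{lemma}

\begin{proof}
The prescribed law of $X-\pi/2$ and of $Y-\pi/2$ is the mixture of the uniform laws $\lambda_t$ on $[-t,t]$ with weight $t\sin t\,dt$, $0<t<\pi/2$. The prescribed law of $Z-\pi-1$ has density $\sin(1+x)$ on $[-1,\pi/2-1]$ and mean zero. Subtracting from it the part $t\le1/2$ of that mixture leaves the density
\[
 \sin(1+x)-\tfrac12\max\{\cos x-\cos\tfrac12,\,0\}.
\]
It vanishes at $-1$, and it is increasing because $\cos(1+x)+\frac12\sin x>0$ for $|x|\le1/2$. Let $\lambda$ be the probability measure obtained by normalizing it and reflecting it at $0$. Then $\lambda$ has mean zero.

The theorem of Wang and Wang applies to $(\lambda_t,\lambda_t,\lambda_t)$ for $t\le1/2$. It applies to $(\lambda_t,\lambda_t,\lambda)$ for $t>1/2$, since then $2t+\pi/2-1\ge\max\{2t,\pi/2\}$. The triples of laws which can be coupled with sum zero form a convex, weakly closed set. Hence this set contains the mixture of the above triples with weight $t\sin t\,dt$, which consists of the laws of $X-\pi/2$, $Y-\pi/2$ and $\pi+1-Z$.
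\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
i) Let $r=N-\deg P$. For $|t|\ge1$ we write $t^r\sum_i\sa_it^i=\sum_{k=1}^Nm_kt^k$, and for $0<|t|<1$ we write $t^{-N}\sum_i\sa_it^i=\sum_{k=1}^Nm_kt^{-k}$. In both cases $m_k\ge0$, and Proposition \ref{prop:general} says that
\[
 m_1+\dots+m_i\le m_{j+1}+\dots+m_{j+i}\qquad\text{for }i+j<N.
\]
We have to show that $\sum_km_kq^k\ee^{\ii k\theta}\ne0$ for $q\ge1$ and $0\le N\theta<\kappa$. This is clear for $\theta=0$, so let $\theta>0$. For $i\le j$ the above inequality remains true if $m_k$ is replaced by $m_kq^k$. Hence the non-decreasing function $\Psi(x)=\sum_{k\theta\le x}m_kq^k$, which vanishes for $x\le0$, satisfies
\begin{equation}\label{eq:super}
 \Psi(x)+\Psi(y)\le\Psi(x+y)\qquad\text{for }x,y\ge0,\ x+y<N\theta.
\end{equation}
Define $\eta<1$ by $N\theta=3\pi/2+2\eta-1$. Then $k\theta-\eta<3\pi/2$ for all $k\le N$, and with $X,Y,Z$ as in Lemma \ref{lem:coupling} we obtain
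\begin{multline*}
 \sum_km_kq^k\cos(k\theta-\eta)=\int_{-1}^{3\pi/2}\Psi(x+\eta)\sin x\,dx\\
 =\int_{-1}^0\Psi(x+\eta)\sin x\,dx+\mathbb E\bigl[\Psi(X+\eta)+\Psi(Y+\eta)-\Psi(Z+\eta)\bigr].
\end{multline*}
The last integral is non-positive, and it is negative if $\Psi$ has a jump below $\eta$. Put $Z'=\max\{Z+\eta-1,X,Y\}$, so that $Z'<Z$. Since $X+Y+2\eta<N\theta$, \eqref{eq:super} gives
\[
 \Psi(X+\eta)+\Psi(Y+\eta)\le\Psi(Z'+\eta)\le\Psi(Z+\eta).
\]
So the expectation is non-positive. It is negative if $\Psi$ has a jump at some $\xi\ge\eta+\pi$, because then $Z'+\eta<\xi<Z+\eta$ with positive probability.

Thus, if $\sum_km_kq^k\ee^{\ii k\theta}$ vanished, all numbers $k\theta$ with $m_k>0$ would lie in $[\eta,\eta+\pi)$. But a positive combination of vectors with such arguments is not zero.

\smallskip
ii) Otherwise there are a constant $c>1/\kappa$ and, for infinitely many $n$, a polytope $P_n\in\Pn$ with a root $s_n$ of norm at least $cn^2$. The entire functions
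\[
 F_n(z)=\frac1{n!\vol(P_n)}\sum_{k=0}^n\sa_k(P_n)\,\ee^{-kz/N}
\]
are bounded in norm by $\ee^{|z|}$. After passing to a subsequence, $F_n$ converges locally uniformly to a function $F$ with $F(0)=1$, and $n^2/s_n$ converges to a number $z_0$ with $|z_0|<\kappa$. Uniformly in $0\le k\le n$ we have
\[
 \binom{s_n+n-k}n\Big/\binom{s_n+n}n=\prod_{m=0}^{k-1}\Bigl(1-\frac n{s_n+n-m}\Bigr)=\ee^{-kz_0/N}+o(1).
\]
So $\LE(s_n,P_n)=0$ implies $F(z_0)=0$. By Hurwitz's theorem, $F_n$ has a zero of norm less than $\kappa$ for large $n$, contrary to i).
\end{proof}

\end{document}
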